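\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\width}{width}

\title{Many Points in a Thin Slab\\ in Dimension Four and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for $d\geq4$ and every $k$, any $n$ points of $[0,1]^d$ with mutual distances at least $n^{-1+\eps}$ include $k$ points in a slab of width $n^{-1-c}$, where $c=c(d,k,\eps)>0$ and $n$ is large. This proves the conjecture of Frankl, Nagy and Nasz\'odi on the multiplicity of coverings of $S^d$ by equal zones when $d\geq4$ and the poles satisfy the same separation condition. In the proof we choose the points one at a time, while keeping the dual arrangement of slabs equidistributed. The main step shows that a failure of equidistribution would itself force many points into one slab.
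\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
A \emph{slab of width $w$} in $\R^d$ is a set of the form $\{p:|u\cdot p-t|\leq w/2\}$, where $|u|=1$ and $t\in\R$. Let $P\subset[0,1]^d$ consist of $n$ points. By the pigeonhole principle, $k$ of them lie in a slab of width $O(k/n)$. We consider how much can be gained by choosing the direction of the slab, and we prove the following.

\begin{theorem}[Main Theorem, for separated sets]\label{thm:main}
Let $d\geq4$, $k\geq2$ and $0<\eps<1$. There is $c=c(d,k,\eps)>0$ such that, for all sufficiently large $n$, every set of $n$ points in $[0,1]^d$ with mutual distances at least $n^{-1+\eps}$ has $k$ points in a slab of width $n^{-1-c}$.
\end{theorem}

The separation hypothesis allows the points to be far closer than the natural spacing $n^{-1/d}$. It can be replaced by a non-concentration condition, see Theorem \ref{thm:general}.

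The \emph{zone} with pole $y\in S^d$ and half-width $w$ is the set $\{z\in S^d:|z\cdot y|\leq\sin w\}$. The \emph{multiplicity} of a family of zones is the largest number of them with a common point. By duality we obtain the following corollary.

\begin{cor}\label{cor:zones}
Let $d\geq4$ and $0<\eps<1$. Consider coverings of $S^d$ by $n$ zones of equal width whose poles satisfy $|y_i\pm y_j|\geq n^{-1+\eps}$ for $i\neq j$. The multiplicity of such coverings tends to infinity with $n$, uniformly over the coverings.
\end{cor}

For arbitrary point sets we lose only a small power of the diameter. Write $\width(S)$ for the least width of a slab containing $S$.

\begin{cor}\label{cor:all}
Let $d\geq4$, $k\geq2$ and $\eps>0$. There is $c>0$ such that, for all sufficiently large $n$, \emph{every} set of $n$ points in $[0,1]^d$ has a $k$-point subset $S$ with
\begin{align*}
\width(S)\,\diam(S)^{\eps}\leq n^{-1-c}.
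\end{align*}
\end{cor}

\begin{remark}
Frankl, Nagy and Nasz\'odi \cite{FNN} conjectured that the multiplicity of a covering of the sphere by $n$ equal zones tends to infinity with $n$. Bezdek, Fodor, V\'igh and Zarn\'ocz \cite{BFVZ} record this as an open problem in general dimension. The random constructions in these two papers give coverings of multiplicity $O(\log n)$. We do not prove the full conjecture: the cases $d=2,3$ are not covered, and we do not know how to remove the separation hypothesis from Corollary \ref{cor:zones}.
\end{remark}

Most of the literature concerns the plane. Motzkin and Schmidt conjectured that three of any $n$ points in the unit square lie in a strip of width $o(1/n)$. Beck \cite{Beck} proved this for sets with one point in each cell of a square grid. The version for $k$ points is discussed by Cohen, Pohoata and Zakharov \cite{CPZ}. For arbitrary planar sets, Bhowmick and Gottwald \cite{BG} recently found three points in a strip of width $(\frac34+o(1))/n$, and four in a strip of width $(\frac53+o(1))/n$.

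One may also fix the width to be $1/n$ and ask how many points some strip must contain. As recalled in \cite{BG}, this was asked by Bourgain in connection with spherical harmonics; see also Carbery's work on tube occupancy \cite{Carbery}. We know of no published proof that this number is unbounded in any fixed dimension $d\geq2$, even for sets with one point in each cell of a grid. For $d\geq4$, Theorem \ref{thm:main} applies to such sets once we keep only the cells with even coordinates.

Our proof uses three older ideas. The first is the comparison of point counts in slabs of different widths by orthogonality. It is due to Roth \cite{Roth}, and was recast in \cite{CPZ} in terms of the high-low method of \cite{GSW}. The second is that of Solan, Solomon and Weiss \cite{SSW}, who find many points of a Danzer set in a small convex body by adding one point at a time and renormalising after each step. In their setting the next point exists by hypothesis, whereas we must show that the remaining points do not avoid the slabs already chosen. For this we use a count of pairs of incidences, in the spirit of Wolff's hairbrush argument \cite{Wolff}.

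In Section \ref{sec:prelim} we collect some facts about measures. In Section \ref{sec:arr} we attach an arrangement of slabs to $P$ and show that it is equidistributed in a large ball. In Section \ref{sec:bounds} we show that it remains equidistributed inside one of its own wide slabs, and we deduce Theorem \ref{thm:main}. Section \ref{sec:app} contains the proofs of the two corollaries.

\section{Measure-Theoretical Preliminaries}\label{sec:prelim}

\subsection{Scales and Negligible Quantities}
We work with a parameter $L$ that tends to infinity along a sequence. All objects may depend on $L$, and all assertions are made for large $L$. A \emph{scale} is a quantity $L^\tau$, where $\tau$ is a fixed positive rational number. A quantity is \emph{negligible} if it is $O(L^{-c})$ for some fixed $c>0$. This exponent, and the constants implied by $O$ and $\ll$, may depend on the sequence and on the exponents of the scales involved, but not on $L$.

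\begin{lemma}\label{lem:select}
Let $Y_1,Y_2,\dots$ be non-negative random variables, each with negligible expectation. Then we can choose an outcome, depending on $L$, at which every $Y_j$ is negligible.
\end{lemma}
\begin{proof}
By Markov's inequality, with positive probability $Y_j\leq4^j\,\E Y_j$ for all $j$.
\end{proof}

\subsection{Distance and Flatness of Measures}
Let $\B$ be the closed unit ball in $\R^d$ and let $K\geq1$ be a constant. We consider measures on $\B$ of mass at most $K$. Define
\begin{align}
\Delta(\nu,\nu')&:=\sup\{|\nu(f)-\nu'(f)|:\ f:\R^d\to[-1,1]\text{ is $1$-Lipschitz}\},\\
\pi_\gamma(\nu)&:=\sup_\Pi\ \nu\{x:\dist(x,\Pi)\leq\gamma\},
\end{align}
where $\Pi$ ranges over the two-dimensional linear subspaces of $\R^d$.

\begin{lemma}\label{lem:test}
Let $\nu,\nu'$ be random measures and let $\zeta>0$ be negligible. Suppose that $\E|\nu(f)-\nu'(f)|\leq\Lambda\zeta$ for every $\Lambda\geq1$ and every $\Lambda$-Lipschitz $f:\R^d\to[0,1]$. Then $\E\,\Delta(\nu,\nu')$ is negligible.
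\end{lemma}
\begin{proof}
Take a partition of unity $(f_j)$ on $\B$ by $O(\theta^{-d})$ functions, each $O(1/\theta)$-Lipschitz and with support of diameter $O(\theta)$. Then $\Delta(\nu,\nu')\ll\theta+\sum_j|\nu(f_j)-\nu'(f_j)|$. Take expectations and choose $\theta=\zeta^{1/(d+2)}$.
\end{proof}

\begin{lemma}\label{lem:flat}
For $0<\gamma\leq\gamma'\leq1$ we have
\begin{align}
\pi_\gamma(\nu)&\leq\pi_{2\gamma'}(\nu')+\Delta(\nu,\nu')/\gamma',\label{eq:flat1}\\
\nu^{\otimes2}\{|x\wedge y|\leq\gamma\}&\leq2K\,\pi_{\sqrt\gamma}(\nu),\label{eq:flat2}\\
\pi_\gamma(\nu)^3&\leq\nu^{\otimes3}\{|x\wedge y\wedge z|\leq3\gamma\}.\label{eq:flat3}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:flat1}, test against $\max\{0,\min\{1,2-\dist(x,\Pi)/\gamma'\}\}$. For \eqref{eq:flat2}, note that either $|x|\leq\sqrt\gamma$ or $y$ lies within $\sqrt\gamma$ of the line $\R x$. For \eqref{eq:flat3}, let $x,y,z\in\B$ lie within $\gamma$ of $\Pi$. Replacing them one at a time by their projections to $\Pi$ changes $x\wedge y\wedge z$ by at most $\gamma$ at each step, and the result is $0$.
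\end{proof}

We shall also use the following fact repeatedly. If $x_1,\dots,x_j\in\B$ and $|x_1\wedge\dots\wedge x_j|\geq\gamma$, then the dual basis $v_1,\dots,v_j$ of their span satisfies $|v_i|\leq1/\gamma$. Indeed, $1/|v_i|$ is the distance from $x_i$ to the span of the other vectors.

\section{The Dual Arrangement of Slabs}\label{sec:arr}
Let $d\geq4$. In this section, and in Sections \ref{sec:moments}--\ref{sec:books}, $P$ is a finite subset of the ball $B(0,L/2)\subset\R^d$ with the following properties.
\begin{itemize}
\item[(P1)] $|P|\geq L^{1-o(1)}$.
\item[(P2)] For every fixed $0<\tau<\frac12$, the supremum of $r^{-1}|P\cap B(y,r)|$ over $y\in\R^d$ and $L^\tau\leq r\leq L^{1-\tau}$ is negligible.
\item[(P3)] Every slab of width $r\geq1$ contains at most $Kr$ points of $P$.
\end{itemize}
Note that (P3) gives $|P|\leq KL$. We write $g$ for the standard Gaussian measure on $\R^d$.

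\subsection{Comparing Slabs of Different Widths}
Let $\phi$ be either $\frac12\ind_{[-1,1]}$ or the standard Gaussian density on $\R$, and put $\phi_T(t):=T^{-1}\phi(t/T)$. For $f:P\to[0,1]$, $u\in\R^d$ and $t\in\R$, define
\begin{align}
X_T^f(u,t):=\sum_{q\in P}f(q)\,\phi_T(u\cdot q-t).
\end{align}

\begin{lemma}\label{lem:L2}
Let $T\leq W<L$ be scales. Then $L^{-1}\iint|X_T^f-X_W^f|^2\,\de t\,\de g(u)$ is negligible, uniformly in $f$.
\end{lemma}
\begin{proof}
Put $\psi=\phi_T-\phi_W$. By Plancherel's theorem, the double integral equals
\begin{align}
\frac1{2\pi}\sum_{q,q'\in P}f(q)f(q')\int_\R|\widehat\psi(\omega)|^2e^{-\omega^2|q-q'|^2/2}\,\de\omega.
\end{align}
We have $\int|\widehat\psi|^2\ll1/T$ and $|\widehat\psi(\omega)|\ll\min\{1,W|\omega|\}$. Hence the last integral is $\ll\min\{1/T,1/s,W^2/s^3\}$, where $s=|q-q'|$.

Fix $q$ and sum over $q'$. By (P2), the range $s\leq T$ and the $O(\log L)$ dyadic ranges between $T$ and $\sqrt{WL}$ give a negligible total. By (P3), a dyadic range $r<s\leq2r$ with $r\geq\sqrt{WL}$ gives $O(W^2/r^2)$, and these bounds sum to $O(W/L)$. It remains to sum over the $O(L)$ points $q$.
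\end{proof}

For $p\in P$ we record the points of a slab through $p$ by the measure
\begin{align}
\lambda[p,u,T]:=\frac1{2T}\sum_{q\in P:\ |u\cdot(q-p)|\leq T}\delta_{(q-p)/L}.
\end{align}
It is supported in $\B$, and by (P3) its mass is at most $K$ when $|u|\geq1$ and $T\geq\frac12$. From now on $W:=L^{3/4}$. The next lemma is the only place where we need $d\geq4$.

\begin{lemma}\label{lem:L4}
If $1/\gamma$ is a scale, then $L^{-1}\sum_{p\in P}\int\pi_\gamma(\lambda[p,u,W])^3\,\de g(u)$ is negligible.
\end{lemma}
\begin{proof}
Take $\phi$ Gaussian and $f=1$, and set $I(T):=\iint X_T^4\,\de t\,\de g(u)$. For $\mathbf q=(q_0,q_1,q_2,q_3)\in P^4$, let $Z$ be the matrix with rows $q_i-\frac14\sum_jq_j$. It has rank at most $3$; let $s_1\geq s_2\geq s_3\geq0$ be its three largest singular values. Then
\begin{align}
\int_\R\prod_{i=0}^3\phi_T(u\cdot q_i-t)\,\de t&=c_0\,T^{-3}e^{-|Zu|^2/2T^2},\\
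\int T^{-3}e^{-|Zu|^2/2T^2}\,\de g(u)&=\prod_{i=1}^3(T^2+s_i^2)^{-1/2}=:w_T(\mathbf q),\label{eq:wT}
\end{align}
with an absolute constant $c_0>0$. Thus $I(T)=c_0\sum_{\mathbf q}w_T(\mathbf q)$, and each term decreases with $T$.

Choose a scale $V<L$ such that $W$ and $\gamma^{1/3}L$ are both $o(V)$. If $s_3\leq V/2$, then $w_V(\mathbf q)\leq2^{-1/2}w_W(\mathbf q)$. Therefore
\begin{align}\label{eq:flat-tuples}
\sum_{\mathbf q:\ s_3\leq V/2}w_W(\mathbf q)\ll I(W)-I(V).
\end{align}

For $T\geq1$ we have $X_T(u,t)\ll1+|u|^{-1}$ by (P3), and $\int X_T\,\de t=|P|\ll L$. Let $0<\theta<1$. As $d\geq4$, the region $|u|\leq\theta$ contributes $\ll L\int_{|u|\leq\theta}|u|^{-3}\,\de u\ll L\theta$ to $I(W)$. On the region $|u|>\theta$ we use $|X_W^4-X_V^4|\leq|X_W-X_V|(X_W+X_V)^3$ and the Cauchy--Schwarz inequality. This gives
\begin{align}
\frac{I(W)-I(V)}{L}\ll\theta+\theta^{-5/2}\left(\frac1L\iint|X_W-X_V|^2\,\de t\,\de g(u)\right)^{1/2}.
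\end{align}
By Lemma \ref{lem:L2}, this is negligible for a suitable $\theta$.

Finally, we bound $\pi_\gamma^3$ by \eqref{eq:flat3} and expand, with $q_0=p$. If $|u\cdot(q_i-q_0)|\leq W$ for $i=1,2,3$, then $|Zu|^2\leq3W^2$. So, by \eqref{eq:wT}, each quadruple contributes $O(w_W(\mathbf q))$. The quadruples that occur satisfy
\begin{align}
s_3^3\leq s_1s_2s_3=\tfrac12|(q_1-q_0)\wedge(q_2-q_0)\wedge(q_3-q_0)|\leq\tfrac32\gamma L^3.
\end{align}
Hence they have $s_3\leq V/2$, and \eqref{eq:flat-tuples} completes the proof.
\end{proof}

\subsection{Good Pairs}
Given $p\in P$ and $u\in\R^d$ with $2\leq|u|\leq3$, we attach to each $q\in P$ the vector $x_q:=(q-p)/L\in\B$ and the affine function
\begin{align}\label{eq:ell}
\ell_q(\xi):=\left(u+\tfrac1L\xi\right)\cdot(q-p)=x_q\cdot\xi+u\cdot(q-p),\qquad\xi\in\R^d.
\end{align}
Our aim is to find a point common to $k$ of the slabs $\{|\ell_q|\leq1\}$. Such a slab has width $2/|x_q|$, so it is wide when $q$ is close to $p$.

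Let $B_0:=B(0,L^{1/2})$, and write $2B$ for the concentric double of a ball $B$. By (P3),
\begin{align}\label{eq:count}
\#\{q\in P:|\ell_q(\xi)-t|\leq T\}\leq2KT\qquad(\xi\in2B_0,\ t\in\R,\ T\geq\tfrac12).
\end{align}
For $A\subset P$ define
\begin{align}
\lambda^A_{\xi,T}:=\frac1{2T}\sum_{a\in A:\ |\ell_a(\xi)|\leq T}\delta_{x_a},\qquad\qquad\lambda:=\lambda[p,u,W].
\end{align}
Let $B\subset B_0$ be a ball whose radius $R$ is a scale; then $2B\subset2B_0$. We say that $(A,B)$ is a \emph{good pair} if, for every scale $T\leq R$, the mean of $\Delta(\lambda^A_{\xi,T},\lambda)$ over $\xi\in B$ is negligible.

\begin{proposition}\label{prop:start}
We can choose $p$ and $u$ so that:
\begin{itemize}
\item[\rm(i)] $\pi_\gamma(\lambda)$ is negligible for every scale $1/\gamma$;
\item[\rm(ii)] $\lambda\{|x|\leq\rho\}\geq\rho^{d+1}$ for every scale $1/\rho$;
\item[\rm(iii)] $(P,B_0)$ is a good pair.
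\end{itemize}
\end{proposition}
\begin{proof}
Choose $p$ uniformly in $P$ and $u$ uniformly in the shell $2\leq|u|\leq3$. There are countably many scales, so by Lemma \ref{lem:select} it suffices to treat each one in expectation. By (P1) we may normalise sums over $p$ by $L^{-1}$ instead of $|P|^{-1}$. Then (i) follows from Lemma \ref{lem:L4}.

For (ii), fix $u$. Cut $B(0,L/2)$ into $O(\rho^{-d}L/W)$ cells of diameter at most $\rho L$, on each of which $u\cdot q$ varies by at most $W$. If the inequality in (ii) fails, then the cell of $p$ contains fewer than $2W\rho^{d+1}$ points of $P$. This happens for $O(\rho L)$ points $p$. So the indicator of failure has negligible expectation, and a negligible indicator vanishes for large $L$.

For (iii), take $\xi$ uniformly in $B_0$ and put $u'=u+\xi/L$. Then $\lambda^P_{\xi,T}=\lambda[p,u',T]$, and $u'$ has a bounded density supported in $1\leq|u'|\leq4$. By (P3), we have $\Delta(\lambda[p,u',W],\lambda)\ll L^{1/2}/W$. It remains to compare $\lambda[p,u',T]$ with $\lambda[p,u',W]$. Let
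\begin{align}
\nu_{u',t,T}:=\frac1{2T}\sum_{q\in P:\ |u'\cdot q-t|\leq T}\delta_{q/L}.
\end{align}
For $t=u'\cdot p$ this is the translate of $\lambda[p,u',T]$ by $p/L$. By (P3), moving $t$ by at most $1$ changes it by $O(1/T)$ in the distance $\Delta$. Also by (P3), each $t$ lies within $1$ of $u'\cdot p$ for only $O(1)$ points $p$. Therefore
\begin{align}
\frac1L\sum_{p\in P}\Delta(\lambda[p,u',T],\lambda[p,u',W])\ll\frac1T+\frac1L\int_{|t|\leq3L}\Delta(\nu_{u',t,T},\nu_{u',t,W})\,\de t.
\end{align}
The mean of the right-hand side over $u'$ is negligible, by Lemma \ref{lem:L2}, the Cauchy--Schwarz inequality and Lemma \ref{lem:test}.
\end{proof}

\section{Bounds inside Wide Slabs}\label{sec:bounds}
Fix $p$ and $u$ as in Proposition \ref{prop:start}. The inductive step is the following.

\begin{proposition}\label{prop:step}
Let $(A,B)$ be a good pair. Then there are $q\in A$ and a good pair $(A',B')$ such that $A'\subset A\setminus\{q\}$, $B'\subset B$, and $|\ell_q|\leq1$ on $B'$.
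\end{proposition}

We shall take $B'$ inside a typical wide slab. These slabs cover a very small part of $B$, which may be much smaller than the set where equidistribution fails at a given scale $T$. So Markov's inequality is not enough, and we compute moments inside the wide slabs instead.

\subsection{First and Second Moments}\label{sec:moments}
Let $R$ be the radius of $B$, write $\lambda_T=\lambda^A_{\xi,T}$, and set
\begin{align}
U:=R^{1/100},\qquad\gamma:=U^{-1},\qquad\beta:=U^{-5},\qquad\alpha:=U^{-10}.
\end{align}
We write $\M$ for the mean over $\xi\in B$. We write $\M^*$ for $|B|^{-1}$ times the integral over a concentric ball of radius $R+O(U^{11})$, which may change from one occurrence to the next. For a bounded integrand, $\M^*=\M+O(U^{-89})$. All points $\xi$ below lie in $2B$, so \eqref{eq:count} applies.

For every scale $T\leq R$,
\begin{align}\label{eq:nonflat}
\M\,\pi_{\sqrt\gamma}(\lambda_T)\ \text{ is negligible}.
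\end{align}
This follows from \eqref{eq:flat1} and Proposition \ref{prop:start}(i), on taking $1/\gamma'$ to be a sufficiently small scale. Hence we can choose a scale $1/\rho$ so small that
\begin{align}\label{eq:rho}
U^{-1}+\M\,\Delta(\lambda_U,\lambda)+\M\,\pi_{\sqrt\gamma}(\lambda_U)\leq\rho^{2d+5}.
\end{align}
Put $h(x):=\max\{0,\min\{1,2-|x|/\rho\}\}$ and $\mu:=\lambda(h)$. By Proposition \ref{prop:start}(ii) we have $\rho^{d+1}\leq\mu\leq K$. Thus the right-hand side of \eqref{eq:rho} is at most $\rho^3\mu^2$, and
\begin{align}\label{eq:h}
\M\,|\lambda_U(h)-\mu|\leq\rho^2\mu^2,\qquad\qquad\M\,\lambda_U(h)^2\ll\mu^2.
\end{align}

\begin{lemma}\label{lem:average}
Let $j\leq3$ and $\frac12\leq T_1,\dots,T_j\leq1/\rho$. Let $G:\B^j\to[0,1]$ vanish wherever $|x_1\wedge\dots\wedge x_j|<\alpha$. Then
\begin{align}
\M^*(\lambda_{T_1}\otimes\dots\otimes\lambda_{T_j})(G)=\M\,\lambda_U^{\otimes j}(G)+O(\rho^2\mu^2).
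\end{align}
\end{lemma}
\begin{proof}
Expand the left-hand side as a sum over $j$-tuples in $A$. For each tuple on which $G\neq0$, let $v_1,\dots,v_j$ be the dual basis, so that $|v_i|\leq U^{10}$. Translating $\xi$ by $\sum s_iv_i$ adds $s_i$ to the $i$-th affine function. If $|s_i|\leq2U$, the translation has length $O(U^{11})$. So we get an upper bound for the term by translating and enlarging the ball of integration, and a lower bound by translating and shrinking it.

The mean of $\frac1{2T}\ind_{|\ell+s|\leq T}$ over $|s|\leq U-T$ is at most $\frac1{2(U-T)}\ind_{|\ell|\leq U}$. Its mean over $|s|\leq U+T$ is at least $\frac1{2(U+T)}\ind_{|\ell|\leq U}$. Average over the $s_i$ and sum over the tuples. The resulting integrands are bounded, so the error is $O(1/(\rho U))=O(\rho^2\mu^2)$.
\end{proof}

Define
\begin{align}
Q:=\{q\in A:|x_q|\geq\gamma\},\qquad A_q:=\{a\in A:|x_a\wedge x_q|\geq\gamma\}.
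\end{align}
Note that $q\notin A_q$, and that $a\in A_q$ implies $|x_a|,|x_q|\geq\gamma$. We average over the wide slabs by
\begin{align}\label{eq:bracket}
\langle F\rangle:=\frac1{2\mu}\,\M\sum_{q\in Q}h(x_q)\,\ind_{|\ell_q(\xi)|\leq1}\,F(\xi,q).
\end{align}
Fix a scale $T\leq1/\rho$. For $a\in A_q$, the \emph{book} of $(a,q)$ at $\xi$ is the set
\begin{align}
\{a'\in A_q:\ |\ell_{a'}(\xi)|\leq T,\ |x_q\wedge x_a\wedge x_{a'}|<\alpha\}.
\end{align}
Let $b_{a,q}(\xi)$ be its cardinality, and put
\begin{align}
D(\xi,q):=\frac1{4T^2}\sum_{a\in A_q:\ |\ell_a(\xi)|\leq T}b_{a,q}(\xi).
\end{align}

\begin{cor}\label{cor:variance}
If $f:\R^d\to[0,1]$ is $\Lambda$-Lipschitz, with $\Lambda\geq1$, then
\begin{align}
\big\langle|\lambda^{A_q}_{\xi,T}(f)-\lambda(f)|^2\big\rangle\ll\Lambda\rho+\langle D\rangle.
\end{align}
\end{cor}
\begin{proof}
Write $S=\lambda^{A_q}_{\xi,T}(f)$. Apply Lemma \ref{lem:average}, with $T_1=1$ and $T_2=T_3=T$, to the three functions
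\begin{align*}
h(x)\ind_{|x|\geq\gamma},\qquad h(x)f(y)\ind_{|x\wedge y|\geq\gamma},\qquad h(x)f(y)f(z)\ind_{|x\wedge y\wedge z|\geq\alpha}.
\end{align*}
At scale $U$, removing the first two indicators costs $O(\rho^3\mu^2)$ by \eqref{eq:flat2} and \eqref{eq:rho}. Removing the third can only increase the result. By \eqref{eq:rho}, we may then replace $\lambda_U$ by $\lambda$ at a cost $O(\Lambda\rho^2\mu^2)$. The terms of $S^2$ which the third function misses contribute at most $D$. Therefore
\begin{align*}
\langle1\rangle=1+O(\rho),\qquad\langle S\rangle=\lambda(f)+O(\Lambda\rho),\qquad\langle S^2\rangle\leq\lambda(f)^2+O(\Lambda\rho)+\langle D\rangle,
\end{align*}
and the claim follows on expanding the square.
\end{proof}

\subsection{Bounds for Books}\label{sec:books}
A large book for $(a,q)$ confines $x_a$ to one of a few planes through $x_q$. Large books for both $(a,q_1)$ and $(a,q_2)$ therefore confine $x_a$ to one of a few lines, and this can hold for only a few $a$. We now make this precise.

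\begin{lemma}\label{lem:books}
For every scale $T\leq1/\rho$, the quantity $\langle D\rangle$ is negligible.
\end{lemma}
\begin{proof}
Let $m_a(\xi)$ be the number of $a'\in A$ with $|\ell_{a'}(\xi)|\leq T$ and $|x_a\wedge x_{a'}|\leq\beta$. By \eqref{eq:flat2} and \eqref{eq:nonflat}, the quantity
\begin{align}
\zeta:=\frac1T+\M\,\frac1{T^2}\sum_{a\in A:\ |\ell_a(\xi)|\leq T}m_a(\xi)
\end{align}
is negligible. Put $\eta:=\zeta^{1/2}$ and $\sigma:=\zeta^{1/8}$. Then $\rho\leq\zeta$, and both $\eta T$ and $\sigma T$ tend to infinity.

\medskip\noindent\emph{Step 1: Invariance.}
Let $a\in A_q$ and $|v|\leq3U^3$. We claim that
\begin{align}
|m_a(\xi+v)-m_a(\xi)|&\leq4K\quad\text{if }v\perp x_a,\label{eq:inv1}\\
|b_{a,q}(\xi+v)-b_{a,q}(\xi)|&\leq4K\quad\text{if }v\perp x_a,x_q.\label{eq:inv2}
\end{align}
The vectors $x_{a'}$ counted by $m_a$ lie within $\beta/\gamma=U^{-4}$ of $\R x_a$. Those counted by $b_{a,q}$ lie within $\alpha/\gamma=U^{-9}$ of the span of $x_a$ and $x_q$. In both cases $\ell_{a'}$ changes by at most $1$. So the counts differ only through those $a'$ with $\ell_{a'}(\xi)$ within $1$ of $\pm T$, and \eqref{eq:count} proves the claim.

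For $a\in A_q$, let $v_{a,q}$ be the vector in the span of $x_a$ and $x_q$ with $x_a\cdot v_{a,q}=0$ and $x_q\cdot v_{a,q}=1$. Its length is at most $U$.

\medskip\noindent\emph{Step 2: Reduction to large books.}
Let $H_{a,q}(\xi)$ be the indicator of the conditions
\begin{align}\label{eq:H}
a\in A_q,\quad|\ell_a(\xi)|\leq T,\quad|\ell_q(\xi)|\leq1,\quad b_{a,q}(\xi)>\sigma T,\quad m_a(\xi)\leq\eta T.
\end{align}
Define $H'_{a,q}$ in the same way, with $\sigma/2$ and $2\eta$ in place of $\sigma$ and $\eta$. By \eqref{eq:count}, if $|\ell_q(\xi)|\leq1$ then
\begin{align}\label{eq:split}
D\ll\sigma+\frac1{\eta T^2}\sum_{a\in A_q:\ |\ell_a|\leq T}m_a+\frac1T\sum_aH_{a,q}.
\end{align}
To average the middle term, translate the summand indexed by $(a,q)$ by $sv_{a,q}$, and take the mean over $|s|\leq U-1$. By \eqref{eq:inv1},
\begin{align*}
\bigg\langle\frac1{T^2}\sum_{a\in A_q:\ |\ell_a|\leq T}m_a\bigg\rangle\ll\frac1\mu\,\M^*\bigg[\lambda_U(h)\cdot\frac1{T^2}\sum_{a\in A:\ |\ell_a|\leq T}(m_a+4K)\bigg]\ll\zeta.
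\end{align*}
In the last step we used \eqref{eq:h} and the fact that the second factor is bounded. Hence $\langle D\rangle\ll\sigma+\eta+J$, where $J:=\langle T^{-1}\sum_aH_{a,q}\rangle$. It remains to show that $J$ is negligible.

\medskip\noindent\emph{Step 3: Passing to two wide slabs.}
Define
\begin{align}
N_a(\xi):=\sum_{q\in Q:\ a\in A_q}\frac{h(x_q)}{2(U-1)}\int_{|s|\leq U-1}H_{a,q}(\xi+sv_{a,q})\,\de s.
\end{align}
Then $2\mu TJ\leq\M^*\sum_aN_a$. Since $N_a(\xi)=0$ unless $|\ell_a(\xi)|\leq T$, the Cauchy--Schwarz inequality and \eqref{eq:count} give
\begin{align}\label{eq:CS}
\mu^2TJ^2\ll\M^*\sum_aN_a^2.
\end{align}
Expand the right-hand side as a sum over triples $(a,q_1,q_2)$. Each term is at most $(U-1)^{-2}$, and it vanishes unless $|\ell_a(\xi)|\leq T$ and $|\ell_{q_1}(\xi)|,|\ell_{q_2}(\xi)|\leq U$.

Call a triple \emph{transverse} if $|x_a\wedge x_{q_1}\wedge x_{q_2}|\geq\gamma^2$. For any other triple, $x_{q_2}$ lies within $\gamma$ of the span of $x_a$ and $x_{q_1}$. So these triples contribute $\ll T\,\M^*\pi_\gamma(\lambda_U)\ll T\rho^3\mu^2$.

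For a transverse triple, let $v_0,v_1,v_2$ be the basis dual to $x_a,x_{q_1},x_{q_2}$, so that $|v_i|\leq U^2$. Let $|s_1|,|s_2|\leq U$ and put $\xi'=\xi+s_1v_1+s_2v_2$. For $i=1,2$, the point $\xi'$ differs from $\xi+s_iv_{a,q_i}$ by a vector of length at most $3U^3$ that is orthogonal to $x_a$ and $x_{q_i}$. By \eqref{eq:inv1} and \eqref{eq:inv2},
\begin{align}
H_{a,q_1}(\xi+s_1v_{a,q_1})\,H_{a,q_2}(\xi+s_2v_{a,q_2})\leq H'_{a,q_1}(\xi')\,H'_{a,q_2}(\xi').
\end{align}
Changing variables from $\xi$ to $\xi'$ in each term, we obtain
\begin{align}\label{eq:two}
\M^*\sum_aN_a^2\ll T\rho^3\mu^2+\M^*\sum_{q_1,q_2\in Q}h(x_{q_1})h(x_{q_2})\,|\mathcal H(\xi,q_1,q_2)|,
\end{align}
where $\mathcal H(\xi,q_1,q_2)$ is the set of $a$ such that $(a,q_1,q_2)$ is transverse and $H'_{a,q_1}(\xi)=H'_{a,q_2}(\xi)=1$.

\medskip\noindent\emph{Step 4: Counting.}
Fix $\xi,q_1,q_2$. We claim that $|\mathcal H|\ll\eta T/\sigma^2$.

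Let $q$ be one of $q_1,q_2$. For $a\in A_q$, let $[a]$ be the line spanned by the component of $x_a$ orthogonal to $x_q$. We measure the distance between lines by the sine of their angle, which is a metric. If $a'$ belongs to the book of $(a,q)$, then the distance between $[a]$ and $[a']$ is
\begin{align}
\frac{|x_q|\,|x_q\wedge x_a\wedge x_{a'}|}{|x_q\wedge x_a|\,|x_q\wedge x_{a'}|}\leq\frac\alpha{\gamma^2}=U^{-8}.
\end{align}
Choose a maximal subset of $\mathcal H$ whose books with respect to $q$ are pairwise disjoint. Each book has more than $\sigma T/2$ elements, so by \eqref{eq:count} this subset has at most $4K/\sigma$ members. Assign each $a\in\mathcal H$ to a member whose book meets that of $a$. If $a$ and $\tilde a$ are assigned to the same member, then $[a]$ and $[\tilde a]$ are at distance at most $4U^{-8}$. Hence $x_{\tilde a}$ lies within $4U^{-8}$ of the span of $x_a$ and $x_q$.

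Doing this for both $q_1$ and $q_2$ divides $\mathcal H$ into at most $(4K/\sigma)^2$ classes. Let $a,\tilde a$ lie in one class, and let $y,y_1,y_2$ be the components of $x_{\tilde a},x_{q_1},x_{q_2}$ orthogonal to $x_a$. Then $y$ lies within $4U^{-8}$ of both $\R y_1$ and $\R y_2$. By transversality, these two lines are at distance at least $\gamma^2$. Therefore
\begin{align}
|x_a\wedge x_{\tilde a}|\leq|y|\leq8U^{-8}/\gamma^2=8U^{-6}\leq\beta.
\end{align}
So the class of $a$ has at most $m_a(\xi)\leq2\eta T$ elements, which proves the claim.

\medskip
If $\mathcal H$ is non-empty, then $|\ell_{q_1}(\xi)|,|\ell_{q_2}(\xi)|\leq1$ and $|x_{q_1}\wedge x_{q_2}|\geq\gamma^2\geq\alpha$. By the claim, Lemma \ref{lem:average} and \eqref{eq:h}, the last term of \eqref{eq:two} is $\ll\mu^2\eta T/\sigma^2$. Now \eqref{eq:CS} gives $J^2\ll\rho^3+\eta/\sigma^2\ll\zeta^{1/4}$, which is negligible.
\end{proof}

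\begin{proof}[Proof of Proposition \ref{prop:step}]
Put $R':=\rho^{-1/2}$, and let $B^-$ be the ball concentric with $B$ of radius $R-R'$. Choose $(\xi_0,q)\in B^-\times Q$ at random, with density proportional to $h(x_q)\ind_{|\ell_q(\xi_0)|\leq1/2}$. By Lemma \ref{lem:average}, \eqref{eq:rho} and \eqref{eq:h}, the total weight is $(1+O(\rho))\mu|B|$.

Let $B':=B(\xi_0,R')\subset B$ and $A':=A_q$. Since $|x_q|\leq2\rho$, we have $|\ell_q|\leq\frac12+2\rho^{1/2}\leq1$ on $B'$.

Now choose $\xi$ uniformly in $B'$. The law of $(\xi,q)$ is at most a constant times the measure in \eqref{eq:bracket}. Let $T\leq R'$ be a scale. By Corollary \ref{cor:variance} and the Cauchy--Schwarz inequality,
\begin{align}
\E\,|\lambda^{A'}_{\xi,T}(f)-\lambda(f)|\ll\Lambda\,(\rho+\langle D\rangle)^{1/2}
\end{align}
for every $\Lambda$-Lipschitz $f:\R^d\to[0,1]$ with $\Lambda\geq1$. By Lemmas \ref{lem:books} and \ref{lem:test}, the mean of $\Delta(\lambda^{A'}_{\xi,T},\lambda)$ over $B'$ has negligible expectation. Lemma \ref{lem:select} provides a choice of $(\xi_0,q)$ for which $(A',B')$ is a good pair.
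\end{proof}

\subsection{Iteration and Conclusions}
We can now prove the general form of our result, in which separation is replaced by (P2).

\begin{theorem}[Main Theorem, for non-concentrated sets]\label{thm:general}
Let $d\geq4$, and let $P\subset B(0,L/2)$ satisfy {\rm(P1)} and {\rm(P2)}. Then the largest number of points of $P$ in a slab of width $1$ tends to infinity with $L$.
\end{theorem}
\begin{proof}
Otherwise (P3) holds along a subsequence, for some constant $K$. Fix $k>2K$. Start from the good pair $(P,B_0)$ of Proposition \ref{prop:start} and apply Proposition \ref{prop:step} $k$ times. We obtain distinct points $q_1,\dots,q_k\in P$ and a point $\xi\in B_0$ with $|\ell_{q_i}(\xi)|\leq1$ for every $i$. Since $|u+\xi/L|\geq1$, it follows from \eqref{eq:ell} that $q_1,\dots,q_k$ lie in a slab of width $2$. This contradicts (P3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
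Suppose that the theorem fails for some $d,k,\eps$. Then, along a sequence $n\to\infty$, there are $n^{-1+\eps}$-separated sets of $n$ points with no $k$ points in a slab of width $1/N$, where $N=n^{1+o(1)}$. Dilate by $N$. We get sets $P_0\subset[0,N]^d$ of $N^{1-o(1)}$ points, separated by $N^{\eps-o(1)}$, with fewer than $k$ points in each slab of width $1$.

For $0\leq b\leq1$ put
\begin{align}
\kappa_N(b):=\log_N\max_y|P_0\cap B(y,N^b)|.
\end{align}
If $b\leq b'$, then $0\leq\kappa_N(b')-\kappa_N(b)\leq d(b'-b)+o(1)$. So, along a subsequence, $\kappa_N$ converges uniformly to a continuous function $\kappa$. The slab condition gives $\kappa(b)\leq b$. We also have $\kappa(1)=1$, and $\kappa=0$ on $[0,\eps/2]$ by separation. Hence there is a least $b_*>0$ with $\kappa(b_*)=b_*$.

Let $L:=2N^{b_*}$. Let $P$ be the part of $P_0$ in a fullest ball of radius $L/2$, translated to the origin. Then (P1) holds. So does (P2), because $b-\kappa(b)$ has a positive minimum on each compact subinterval of $(0,b_*)$. This contradicts Theorem \ref{thm:general}.
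\end{proof}

\begin{remark}
For $d=3$ the measure $\lambda$ is concentrated near the plane $u^\perp$, so Proposition \ref{prop:start}(i) is false and our argument does not start. For $d\geq4$, the passage to subsequences means that we obtain no explicit value of $c$.
\end{remark}

\begin{remark}
The exponent $c$ must tend to $0$ as $k\to\infty$. Let $k>d$ and $\eps<1-1/d$, and take $2n$ independent uniform points in the cube. The expected number of $k$-point subsets lying in a slab of width $w$ is $O(n^kw^{k-d})$. Take $w$ to be a small multiple of $n^{-(k-1)/(k-d)}$. Delete one point from each such subset, and one from each pair at distance less than $n^{-1+\eps}$. For some outcome at least $n$ points remain. Hence $c\leq(d-1)/(k-d)$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Coverings of the Sphere by Equal Zones}
\begin{proof}[Proof of Corollary \ref{cor:zones}]
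Fix $k\geq2$. A zone of half-width $w$ has measure $O(w)$, so the zones of a covering have $w\gg1/n$.

For some $n'\geq n/(d+1)$ of the poles, the same coordinate has the largest absolute value. We may assume that it is the last one and, after changing signs, that it is positive. These poles have the form $y=(p,1)/|(p,1)|$ with $p\in[-1,1]^d$, and the map $p\mapsto y$ is $1$-Lipschitz. So the points $p$ are $n^{-1+\eps}$-separated.

Apply Theorem \ref{thm:main}, with $\eps/2$ in place of $\eps$, after rescaling $[-1,1]^d$ to the unit cube. For large $n$ we find a unit vector $u$ and $t\in\R$ such that $k$ of the points satisfy $|u\cdot p-t|\leq(n')^{-1-c}$. The point $z=(u,-t)/|(u,-t)|$ of $S^d$ then satisfies
\begin{align}
|z\cdot y|\leq(n')^{-1-c}\leq\sin w
\end{align}
for the $k$ corresponding poles. Thus the multiplicity is at least $k$.
\end{proof}

\begin{remark}
The covering property was used only to bound $w$ from below. The same conclusion holds for any family of $n$ zones with such poles and with half-width at least $n^{-1-o(1)}$.
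\end{remark}

\subsection{Estimates for Arbitrary Point Sets}
\begin{proof}[Proof of Corollary \ref{cor:all}]
Put $r:=n^{-1/(1+\eps)}$ and $\eps':=\eps/(2+2\eps)$, and let $c'=c(d,k,\eps')$ be given by Theorem \ref{thm:main}. Choose $\theta>0$ so small that
\begin{align}
(1-\theta)(1-\eps')\geq\frac1{1+\eps}\qquad\text{and}\qquad(1-\theta)(1+c')>1.
\end{align}

Suppose first that some ball of radius $r$ contains more than $n^\theta$ of the points. By the pigeonhole principle, $k$ of these form a set $S$ with $\width(S)\ll_krn^{-\theta}$ and $\diam(S)\leq2r$. Then $\width(S)\diam(S)^\eps\ll_{k,\eps}n^{-1-\theta}$.

Otherwise, a maximal $r$-separated subset has $n'\geq n^{1-\theta}$ points, and $r\geq(n')^{-1+\eps'}$. Theorem \ref{thm:main} gives a $k$-point set $S$ with $\width(S)\leq n^{-(1-\theta)(1+c')}$ and $\diam(S)\leq\sqrt d$. In both cases the required bound holds for a sufficiently small $c>0$.
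\end{proof}

\end{document}
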